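\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}\def\BN{\mathbb N}\def\kk{\Bbbk}
\def\cS{\mathscr S}\def\cY{\mathcal Y}\def\sX{\mathfrak X}
\def\cP{\mathcal P}\def\cN{\mathcal N}\def\cA{\mathcal A}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\La{\Lambda}\def\D{\Delta}\def\G{\Gamma}
\def\Sk{\operatorname{Sk}}\def\tr{\operatorname{tr}_q}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\id{\mathrm{id}}

\begin{document}

\title{The quantum trace isomorphism for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
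We prove that, when $q$ is not a root of unity, the Kauffman bracket skein algebra of a closed surface is isomorphic to a quantum Hamiltonian reduction of the Chekhov--Fock algebra of any triangulation without loops. Every representation of the skein algebra is the off-diagonal kernel of a representation of this one quantum torus, and every irreducible one comes from a unique irreducible one. The category of all modules over the skein category of the surface embeds, exactly and fully faithfully, in the category of modules over a quantum torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum trace map for punctured surfaces}
Let $F$ be a closed connected oriented surface, and let $\La$ be a triangulation of $F$ with vertex set $\cP$. Write $\Sk$ for the Kauffman bracket skein algebra or skein module. The quantum trace of Bonahon and Wong \cite{BW1} is an embedding
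$$\tr:\Sk(F\setminus\cP)\hookrightarrow \cY$$
into the balanced Chekhov--Fock algebra $\cY$ of $\La$. It links two quantizations of the $SL_2$-character variety of the punctured surface: skein theory, and the quantum Teichm\"uller theory of \cite{CF,Ka1}. L\^e \cite{Le} showed that $\tr$ arises from inverting the edges of a triangulation in Muller's skein algebra \cite{Mu}.

The algebra $\cY$ is a quantum torus, so it is easy to compute in. But the construction needs punctures, its image is a complicated proper subalgebra, and the representations of $\cY$ account for only some of the representations of the skein algebra. We show that the closed surface $F$ has a quantum trace with neither of the last two defects.

Throughout, $\kk$ is a field with a nonzero element $q^{1/8}$, and we assume:
\begin{itemize}
\item $q$ is not a root of unity;
\item every edge of $\La$ has two distinct endpoints.
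\end{itemize}
Multiple edges are allowed. Three vertices suffice in any genus $g$: glue opposite sides of a $(4g+2)$-gon and cone from its center.

\subsection{Closed surfaces}
The algebra $\cY$ is spanned by monomials in variables $y_e$, one for each edge; see Section~\ref{s.torus}. Let $e_1,\dots,e_n$ be the edges at $p\in\cP$ in counterclockwise order, and put $Y_i=y_{e_i}^2$. Following \cite{BW2}, define
\begin{equation}\label{e.HQ}
H_p=[y_{e_1}\cdots y_{e_n}],\qquad Q_p=\sum_{i=0}^{n-1}q^{-2i}\,Y_1\cdots Y_i ,
\end{equation}
where brackets denote Weyl normalization. Let $J\subset\cY$ be the \emph{left} ideal generated by all the elements $H_p+q^2$ and $Q_p$. The corresponding quantum Hamiltonian reduction is the algebra
$$\cY/\!\!/J=\{u\in\cY\mid Ju\subset J\}/J\;=\;\End_\cY(\cY/J)^{\mathrm{op}}.$$

\begin{thm}\label{t.1}
The quantum trace of $F\setminus\cP$ induces an isomorphism of algebras
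$$\Sk(F)\xrightarrow{\ \cong\ }\cY/\!\!/J.$$
\end{thm}

Thus two explicit Laurent polynomials at each vertex of a single triangulation determine the skein algebra of $F$. No completion or further localization is needed.

Since $\Sk(F)$ is an Ore domain \cite{PS}, one may define the \emph{quantum Teichm\"uller space of the closed surface} as the skew field of fractions of $\cY/\!\!/J$. The definition uses only shear coordinates. By Theorem~\ref{t.1}, the result is canonically independent of $\La$ and $\cP$, and it is the skew field of the skein algebra.

\subsection{Representations}
The \emph{off-diagonal kernel} of a $\cY$-module $W$ is
$$\G(W)=\{x\in W\mid H_px=-q^2x\text{ and }Q_px=0\text{ for all }p\in\cP\}.$$
By Theorem~\ref{t.1} it is an $\Sk(F)$-module, and $\cY/J$ is a $(\cY,\Sk(F))$-bimodule.

\begin{thm}\label{t.2}
(a) For every $\Sk(F)$-module $A$, the natural map
$$A\to\G\big((\cY/J)\otimes_{\Sk(F)}A\big)$$
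is an isomorphism. Hence $A\mapsto(\cY/J)\otimes_{\Sk(F)}A$ is a fully faithful functor from $\Sk(F)$-modules to $\cY$-modules.

(b) The functor $\G$ gives a bijection between isomorphism classes of simple $\cY$-modules with nonzero off-diagonal kernel and isomorphism classes of simple $\Sk(F)$-modules.
\end{thm}

No finiteness assumption is made on the modules.

\subsection{The skein category and 3-manifolds}
Modules over the skein category $\cC$ of $F$ quantize quasi-coherent sheaves on the character stack of $F$; see \cite{BBJ,Co}. Let $\sX\supset\cY$ be the Muller torus recalled in Section~\ref{s.marked}. It has one generator for each edge of $\La$ and one more for each vertex.

\begin{thm}\label{t.3}
There is an exact, fully faithful functor $\cL$ from $\cC$-modules to $\sX$-modules such that $\G(\cL(\cF))=\cF(\emptyset)$ for every $\cC$-module $\cF$.
\end{thm}

For example, the relative skein modules of a compact oriented 3-manifold $Z$ with $\partial Z=F$ form a $\cC$-module. Theorem~\ref{t.3} encodes all of them in one system of linear $q$-difference equations, that is, in one module over a quantum torus. The off-diagonal kernel of that module is $\Sk(Z)$. This applies to every knot complement.

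\subsection{Earlier work}
The elements \eqref{e.HQ} and the off-diagonal kernel are due to Bonahon and Wong \cite{BW2}. At odd roots of unity they proved that the off-diagonal kernels of certain finite-dimensional $\cY$-modules are representations of $\Sk(F)$. That theorem is the model for the existence of the homomorphism in Theorem~\ref{t.1}. What we add is its bijectivity, together with Theorems~\ref{t.2} and~\ref{t.3}. A classical constraint of the same kind as $Q_p=0$ appears in \cite{Ka2}.

For the torus, the skein algebra was described inside a quantum torus in \cite{FG}. In higher genus, pants decompositions give an embedding of $\Sk(F)$ into a localized quantum torus \cite{DS}, and an embedding of an associated graded algebra into a quantum torus \cite{BKL}. In \cite{JLSS}, quantum tori appear as open charts of decorated character stacks. Theorem~\ref{t.3} says that for a closed surface one chart already sees the whole stack, much as in the localization theorem of \cite{BB}.

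The recent preprint \cite{FP} also concerns filling punctures in quantum Teichm\"uller theory. We have seen only a part of it, so some overlap is possible. Nothing from it is used here.

\subsection{Organization of the paper}
Section~\ref{s.torus} fixes notation. Section~\ref{s.marked} recalls the results of Muller and L\^e and expresses $Q_p$ through an arc. Section~\ref{s.modules} constructs $\cL$. The main step is in Section~\ref{s.poles}: the eigenvalues of the curve surrounding an edge detect poles along that edge. Theorems~\ref{t.1} and~\ref{t.2} are proved in Section~\ref{s.closed}, and Theorem~\ref{t.3} in Section~\ref{s.category}.

\section{The Chekhov--Fock algebra}\label{s.torus}

\subsection{Notation}
Modules are left modules, and $\BN$ contains $0$. For $j\in\BZ$ put
$$t_j=-q^{2j+2}-q^{-2j-2}.$$
The numbers $t_0,t_1,t_2,\dots$ are pairwise distinct. If $x_ix_j=q^{c_{ij}}x_jx_i$, the Weyl normalization is $[x_1\cdots x_m]=q^{-\frac12\sum_{i<j}c_{ij}}x_1\cdots x_m$.

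We identify a triangulation with its set of edges. The \emph{face matrix} $\mathsf Q_\La(a,b)$ is the number of triangles in whose counterclockwise boundary $b$ immediately follows $a$, minus the number in which $a$ immediately follows $b$. Take invertible variables $y_a$, $a\in\La$, with
$$y_ay_b=q^{-\mathsf Q_\La(a,b)}y_by_a.$$
Then $\cY$ is the span of the monomials $y^{\mathbf m}=[\prod_a y_a^{\mathbf m(a)}]$ for which $\mathbf m\in\BZ^\La$ has even sum over the sides of each triangle. Each $H_p$ is central in $\cY$.

\subsection{The ideal $J$}

\begin{lemma}\label{l.start}
The left ideal $J$ does not depend on which edge at $p$ is called $e_1$.
\end{lemma}

\begin{proof}
Put $Y_0=Y_n$, and let $Q'_p$ be defined using $e_0=e_n$ as the first edge. If $n\ge3$, then $Y_iY_{i+1}=q^4Y_{i+1}Y_i$ with indices modulo $n$, and the other pairs commute. If $n=2$, then $Y_0$ and $Y_1$ commute. In both cases $Y_0\cdots Y_{n-1}=q^{2n-4}H_p^2$. Therefore
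$$q^{-2}Y_0Q_p=Q'_p+q^{-4}(H_p-q^2)(H_p+q^2).\qedhere$$
\end{proof}

\section{The associated marked surface}\label{s.marked}

\subsection{Marked skein modules}
We use the conventions of \cite[Sections 3 and 5]{Le}. Let $\cN$ be a union of disjoint oriented open intervals, called markings, in the boundary of an oriented 3-manifold $M$. The module $\cS(M,\cN)$ is spanned by framed tangles with endpoints on $\cN$, where the framing at an endpoint points along $\cN$. The relations are:
\begin{itemize}
\item the Kauffman relation $L=qL_++q^{-1}L_-$;
\item a trivial loop equals $t_0$;
\item a tangle containing an arc parallel into $\cN$ is zero.
\end{itemize}
For a surface $\Sigma$ with a finite set $\cP\subset\partial\Sigma$, take $M=\Sigma\times[-1,1]$ and $\cN=\cP\times(-1,1)$. This gives Muller's algebra $\cS(\Sigma,\cP)$, in which the left factor of a product is placed on top. Exchanging the heights of two consecutive endpoints on a marking multiplies a tangle by $q^{\pm1}$. This is the \emph{reordering relation}.

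\subsection{The Muller torus}
Each vertex of $\La$ has valence at least two. By Hall's marriage theorem we can choose pairwise distinct edges $a_p$, $p\in\cP$, with $a_p$ incident to $p$. Add a parallel copy $d_p$ of $a_p$, following $a_p$ counterclockwise at $p$. Inside the thin bigon between them choose a disk $D_p$ that meets the boundary of the bigon only at $p$.

Let $\Sigma=F\setminus\bigcup_p\operatorname{int}D_p$, and let $c_p$ be the loop $\partial D_p$ based at $p$. Put
$$E=\La\cup\{d_p\mid p\in\cP\},\qquad \D=E\cup\{c_p\mid p\in\cP\}.$$
Then $\D$ is a triangulation of $(\Sigma,\cP)$, and $E$ is its set of inner edges. Every edge in $E$ has distinct endpoints. Let $\omega:E\to\La$ fix $\La$ and send $d_p$ to $a_p$.

The algebra $\cS=\cS(\Sigma,\cP)$ is graded by $\BN^\cP$, according to the number of endpoints at each marked point. Its degree zero part is $\cS_0=\Sk(F\setminus\cP)$. Let $\gamma_p\in\cS_0$ be the closed curve parallel to $\partial D_p$.

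The following facts are proved over $\BZ[q^{\pm1/8}]$ in \cite{Mu} and \cite[Sections 4, 5 and 8]{Le}. They persist after extension of scalars to $\kk$.

\begin{theorem}[Muller, L\^e]\label{t.known}
(a) In the skein algebra of a triangulated marked surface, the edges commute up to powers of $q$. The Ore localization at the inner edges exists. It has a basis consisting of the normalized monomials $X^{\mathbf m}$ in the edges, with arbitrary exponents on inner edges and nonnegative exponents on boundary edges. If $a,a^*$ are the diagonals of a quadrilateral with consecutive sides $b,c,d,e$, then $a^*=[bda^{-1}]+[cea^{-1}]$.

(b) For $(\Sigma,\cP)$, each $c_p$ is central. Let $\sX$ be the quotient of the localization of $\cS$ by all the $c_p$; it is a quantum torus with generators $E$. For $e\in\La$, let $\rho_e$ be the sum of the rows of $\mathsf Q_\D$ indexed by $\omega^{-1}(e)$. Then
$$y^{\mathbf m}\mapsto X^{\frac12\sum_e\mathbf m(e)\rho_e}$$
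is an algebra embedding $\cY\hookrightarrow\sX$. Under it, $\tr$ is the restriction of the map $\cS\to\sX$ to $\cS_0$.

(c) For $a\in E$ one has $a\,y^{\mathbf m}=q^{-2\mathbf m(\omega(a))}\,y^{\mathbf m}a$.

(d) One has $\tr(\gamma_p)=H_p+H_p^{-1}$.
\end{theorem}

Part (c) restates the duality between the vertex matrix and the face matrix. We regard $\cY$ as a subalgebra of $\sX$, and we use the same symbol for an element of $\cS$ and its image in $\sX$. The algebra $\sX$ is graded by $\BZ^\cP$, and (c) gives
\begin{equation}\label{e.grading}
H_p\,u=q^{2k(p)}\,u\,H_p\qquad(u\in\sX_k).
\end{equation}
The monomials of $\sX$ that are not in $\cY$ span a $\cY$-bimodule complement to $\cY$. Hence every $\cY$-module $W$ embeds in $\sX\otimes_\cY W$. In particular $\sX J\cap\cY=J$.

\subsection{Sweeping an edge across a vertex}\label{ss.sweep}
Fix $p\in\cP$. List the edges of $E$ at $p$ counterclockwise as
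$$g_0=d_p,\ g_1,\ \dots,\ g_r=a_p .$$
For $0\le j<r$, let $f_j$ be the third side of the triangle between $g_j$ and $g_{j+1}$. Put $f=f_0$. This edge joins the other endpoints $p_0$ of $g_0$ and $p_1$ of $g_1$. The vertices $p,p_0,p_1$ are distinct.

Let $\tilde f$ be the arc that starts at $p_1$, follows $g_1$ almost to $p$, crosses $g_2,\dots,g_{r-1}$ near $p$, and follows $g_r$ to $p_0$. In $F$, the arcs $f$ and $\tilde f$ bound a bigon that contains $D_p$ and no other removed disk.

\begin{lemma}\label{l.sweep}
Number the edges of $\La$ at $p$ so that $e_n=a_p$. Then, in $\sX$,
$$H_p=[d_pa_p^{-1}],\qquad \tilde f=q^2fH_p^{-1}(Q_p-1).$$
In particular $\tilde f$ commutes with $f$, and $\tilde f-f\in\sX J$.
\end{lemma}

\begin{proof}
We first compute with the boundary edges inverted as well. Put $g_{-1}=g_{r+1}=c_p$, $f_{-1}=a_p$ and $f_r=d_p$. For $-1\le j\le r$, let $h_j=[f_jg_j^{-1}g_{j+1}^{-1}]$. By the definition of the face matrix, the monomial given by the row of $g_j$ is
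$$[f_j\,g_{j+1}^{-1}\,g_{j-1}\,f_{j-1}^{-1}]=[h_jh_{j-1}^{-1}].$$
These products telescope. Taking all the rows at $p$ gives $H_p^2=[h_rh_{-1}^{-1}]=[d_p^2a_p^{-2}]$. Since $H_p$ is a normalized monomial, the first formula follows. Likewise, if the $j$-th corner lies between lifts of $e_i$ and $e_{i+1}$, then $h_j=[h_0Y_1\cdots Y_i]$.

Now flip $g_2,\dots,g_{r-1}$ in this order. Starting from $\ell_2=f_1$, this produces arcs $\ell_3,\dots,\ell_r=\tilde f$ with
$$\ell_{j+1}=[\ell_j\,g_{j+1}\,g_j^{-1}]+[f_j\,g_1\,g_j^{-1}].$$
By induction,
$$\tilde f=\sum_{j=1}^{r-1}[g_1g_rh_j].$$
No extra powers of $q$ occur, because each monomial of $\ell_j$ has the same commutation factors with $g_j$ and $g_{j+1}$ as $\ell_j$ itself.

On passing to $\sX$, the terms in which $f_j$ is a boundary loop vanish. One term remains for each $i=1,\dots,n-1$. We have $[g_1g_rh_0]=[fH_p^{-1}]$, and $f$ commutes with $H_p$ and the $Y_i$ by Theorem~\ref{t.known}(c). Therefore
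$$\tilde f=fH_p^{-1}\sum_{i=1}^{n-1}[Y_1\cdots Y_i].$$
Since $[Y_1\cdots Y_i]=q^{2-2i}Y_1\cdots Y_i$, this is the second formula. Finally,
$$\tilde f-f=fH_p^{-1}\big(q^2Q_p-(H_p+q^2)\big).\qedhere$$
\end{proof}

By Lemma~\ref{l.start} we may use this numbering from now on.

\subsection{Cutting along an edge}
Call $e\times[-1,1]$ the \emph{wall} of $e\in E$.

\begin{lemma}\label{l.cut}
Suppose a tangle $L$ crosses the interior of the wall of $e$ in $m$ points, with vertical framing, at distinct heights within the range of the markings. Then
$$e^mL=\sum_\sigma q^{r_\sigma}L_\sigma .$$
Here $L_\sigma$ is obtained by cutting $L$ at each of the $m$ points and joining the two loose ends to the two markings at the ends of $e$, one to each, in one of the two possible ways. The tangle $L_\sigma$ does not cross the wall, and $r_\sigma$ depends only on $\sigma$ and on $L$ near the closed wall.
\end{lemma}

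\begin{proof}
Lower a copy of $e$ inside the wall until it lies just above the highest intersection point. Use the reordering relation whenever it passes an endpoint of $L$. Apply the Kauffman relation there. Each of the two resulting tangles crosses the wall $m-1$ times, and we repeat.
\end{proof}

\section{Modules over the skein category}\label{s.modules}

\subsection{The skein category}
An object of $\cC$ is a finite set of framed points in $F$. Morphisms are linear combinations of framed tangles in the cylinder over $F$, modulo the Kauffman and trivial loop relations. We adjoin finite direct sums and images of idempotents. A \emph{$\cC$-module} is a linear functor from $\cC$ to vector spaces. Note that $\End_\cC(\emptyset)=\Sk(F)$.

The skein category of a disk is the Temperley--Lieb category. Because $q$ is not a root of unity, it has the following standard properties \cite{KL}.
\begin{itemize}
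\item It is semisimple. Its simple objects $V_j$, $j\in\BN$, are the images of the Jones--Wenzl idempotents.
\item $V_r\otimes V_s=\bigoplus_j V_j$, where $j=|r-s|,|r-s|+2,\dots,r+s$. The inclusions of the summands are the trivalent vertices.
\item A loop encircling $V_j$ acts by $t_j$.
\end{itemize}

\subsection{From $\cC$-modules to $\cS$-modules}
Put
$$M=(F\times[-1,0])\cup(\Sigma\times[0,1]),\qquad \cN=\cP\times(0,1).$$
Flattening the top identifies $M$ with the cylinder over $F$, and the marking at $p$ becomes an interval in the top surface near $D_p$. For $k\in\BN^\cP$, let $V_k\in\cC$ consist of $k(p)$ points on each of these intervals, with their Jones--Wenzl idempotents.

Stacking $s\in\cS_l$ on top of $M$, and concatenating the markings, gives a morphism $s:V_k\to V_{k+l}$. It is well defined because the idempotents kill arcs parallel into $\cN$. It is compatible with products because a Jones--Wenzl idempotent absorbs smaller ones. Thus every $\cC$-module $\cF$ gives a graded $\cS$-module
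$$\cA(\cF)=\bigoplus_{k\in\BN^\cP}\cF(V_k).$$

A Jones--Wenzl idempotent differs from the identity by diagrams containing returning arcs. Consequently
$$\cM:=\cA(\Hom(\emptyset,-))=\cS(M,\cN),\qquad \cM_0=\Sk(F).$$
For an $\Sk(F)$-module $A$, the $\cC$-module $\Hom(\emptyset,-)\otimes_{\Sk(F)}A$ gives $\cM\otimes_{\Sk(F)}A$. Its degree zero part is $A$.

Suppose $e\in E$ has endpoints $p,p'$. Since $p\ne p'$, a regular neighborhood $U_e$ of $e\cup D_p\cup D_{p'}$ in $F$ is a disk. Let $z_e\in\cS_0$ be its boundary curve. It commutes with $e$. For $k\in\BZ^\cP$, write $\langle k,e\rangle=k(p)+k(p')$.

\begin{lemma}\label{l.local}
Let $\cA=\cA(\cF)$, $e\in E$ and $k\in\BN^\cP$.

(a) $c_p$ acts by zero on $\cA$, and $\gamma_p$ acts on $\cA_k$ by $t_{k(p)}$.

(b) $e$ acts injectively on $\cA$.

(c) $\prod_{j=0}^{\langle k,e\rangle}(z_e-t_j)$ annihilates $\cA_k$.

(d) $(z_e-t_{\langle k,e\rangle})\cA_k\subset e\cA$.
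\end{lemma}

\begin{proof}
In a disk around $D_p$, the arc $c_p$ is a morphism $V_j\to V_{j+2}$, so it is zero. The curve $\gamma_p$ encircles $V_{k(p)}$. This proves (a).

Put $r=k(p)$ and $s=k(p')$. In the disk $U_e$, the arc $e$ is the morphism
$$V_r\otimes V_s\to V_{r+1}\otimes V_{s+1}$$
that inserts one strand joining the two idempotents. It takes the trivalent vertex with colors $(j,r,s)$ to the one with colors $(j,r+1,s+1)$. So it is a split monomorphism, and its image consists of all the summands except $V_{r+s+2}$. The curve $z_e$ acts on the summand $V_j$ by $t_j$. Applying $\cF$ gives (b) and (c).

For (d), the image of $z_e-t_{r+s}$ on $V_r\otimes V_s$ is the sum of the $V_j$ with $j<r+s$. This is the image of $e$ on $V_{r-1}\otimes V_{s-1}$, or it is zero if $rs=0$.
\end{proof}

\subsection{The functor $\cL$}
Define the $\BZ^\cP$-graded $\sX$-module
$$\cL(\cF)=\sX\otimes_\cS\cA(\cF).$$

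\begin{lemma}\label{l.L}
(a) The functor $\cL$ is exact, and $\cA(\cF)\to\cL(\cF)$ is injective.

(b) $H_p$ acts on $\cL(\cF)_k$ by $-q^{2k(p)+2}$.

(c) $\cF(\emptyset)\subset\G(\cL(\cF))$.
\end{lemma}

\begin{proof}
(a) Since each $c_p$ acts by zero, $\cL(\cF)$ is the Ore localization of $\cA(\cF)$ at $E$. Evaluation of functors and Ore localization are both exact. Injectivity follows from Lemma~\ref{l.local}(b).

(b) By \eqref{e.grading} it suffices to treat $x\in\cA(\cF)_k$. Put $j=k(p)$, and apply Lemma~\ref{l.local}(a) to $x$ and to $a_px$. Using Theorem~\ref{t.known}(d) and \eqref{e.grading}, we get
$$(H_p+H_p^{-1})x=t_jx,\qquad (q^2H_p+q^{-2}H_p^{-1})x=t_{j+1}x.$$
Hence $(q^4-1)H_px=(q^2t_{j+1}-t_j)x=-(q^4-1)q^{2j+2}x$.

(c) When no strand ends at $p$, the arc $\tilde f$ is isotopic to $f$ across $D_p$. So $\tilde fx=fx$ for $x\in\cF(\emptyset)$. By Lemma~\ref{l.sweep} and (b), this reads $-f(Q_p-1)x=fx$. Thus $Q_px=0$.
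\end{proof}

\section{Removing poles}\label{s.poles}

The next proposition is a converse to Lemma~\ref{l.local}(c). It applies to quotients of $\cA(\cF)$ as well, which will be needed for Theorem~\ref{t.2}(b).

\begin{proposition}\label{p.poles}
Let $W$ be a $\BZ^\cP$-graded $\sX$-module. Let $\cB\subset W$ be the image of a degree-preserving $\cS$-linear map $\cA(\cF)\to W$, and assume $W=\sX\cB$. Suppose $k\in\BN^\cP$ and $x\in W_k$ satisfy
\begin{equation}\label{e.spec}
\prod_{j=0}^{\langle k,e\rangle}(z_e-t_j)\,x=0\qquad\text{for all }e\in E.
\end{equation}
Then $x\in\cB$.
\end{proposition}

\begin{proof}
For $S\subset E$, put $\cB^S=\sum_{\mathbf m\in\BZ^S}X^{\mathbf m}\cB$. This is a graded subspace of $W$. It is stable under every $e\in E$, since edges commute up to scalars. We have $\cB^\emptyset=\cB$ and $\cB^E=W$.

\emph{Step 1.} We claim that for $e\in E\setminus S$ and every $l\in\BZ^\cP$,
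\begin{equation}\label{e.top}
(z_e-t_{\langle l,e\rangle})\,\cB^S_l\subset e\,\cB^S .
\end{equation}
For $S=\emptyset$ this follows from Lemma~\ref{l.local}(d).

In general, fix a homogeneous $b\in\cB$. For $\mathbf m\in\BZ^S$, let $n(\mathbf m)=\langle\deg(X^{\mathbf m}b),e\rangle$, which is an affine-linear function of $\mathbf m$. Put
$$\Phi(\mathbf m)=X^{-\mathbf m}\big(z_e-t_{n(\mathbf m)}\big)X^{\mathbf m}b .$$
The image of $z_e$ in $\sX$ is a finite linear combination of monomials, and conjugation by $X^{\mathbf m}$ multiplies each monomial by a character of $\BZ^S$. Also $t_{n(\mathbf m)}$ is a linear combination of two characters. Therefore
$$\Phi(\mathbf m)=\sum_\chi\chi(\mathbf m)\,w_\chi,\qquad w_\chi\in W,$$
where $\chi$ runs over finitely many distinct characters $\BZ^S\to\kk^\times$.

If $\mathbf m\in\BN^S$, then $X^{\mathbf m}b\in\cB$, and so $\Phi(\mathbf m)\in X^{-\mathbf m}e\cB\subset e\cB^S$. Distinct characters of $\BZ^S$ restrict to distinct characters of the monoid $\BN^S$, and these are linearly independent. Hence every $w_\chi$ lies in $e\cB^S$.

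It follows that $\Phi(\mathbf m)\in e\cB^S$ for all $\mathbf m\in\BZ^S$. Since $X^{\mathbf m}$ preserves $e\cB^S$, this proves \eqref{e.top}. In particular $z_e$ preserves $\cB^S$. As $z_e$ commutes with $e$, it also preserves $e\cB^S$.

\emph{Step 2.} Suppose $e\notin S$ and $x\in\cB^{S\cup\{e\}}$. We show that $x\in\cB^S$.

Let $m\ge0$ be minimal with $e^mx\in\cB^S$, and assume $m>0$. Put $n=\langle k,e\rangle$ and $\pi(z)=\prod_{j=0}^n(z-t_j)$. By \eqref{e.spec} and \eqref{e.top},
$$0=\pi(z_e)\,e^mx\equiv\pi(t_{n+2m})\,e^mx\pmod{e\cB^S}.$$
The scalar $\pi(t_{n+2m})$ is nonzero. Hence $e^mx\in e\cB^S$, so $e^{m-1}x\in\cB^S$. This contradicts the choice of $m$.

Starting from $x\in\cB^E$, apply Step 2 to each edge in turn.
\end{proof}

\section{The quantum trace of a closed surface}\label{s.closed}

\subsection{Handle slides}
The manifold $M$ is obtained from $\Sigma\times[-1,1]$ by attaching the 2-handles $D_p\times[-1,0]$. Hence the map
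$$\cS\to\cM,\qquad s\mapsto s\cdot\emptyset,$$
is onto, and its kernel $K$ is spanned by the differences $L-L'$, where $L'$ is obtained from $L$ by one slide over a 2-handle. This is the standard general position lemma \cite{Pr}. Its proof is unaffected by the markings, which are disjoint from the handles.

\begin{proposition}\label{p.slides}
One has $\sX K=\sX J$. Thus $\sX\otimes_\cS\cM=\sX/\sX J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.L}(c), $J$ annihilates the generator $\emptyset$ of $\sX\otimes_\cS\cM=\sX/\sX K$. So $\sX J\subset\sX K$. For the converse, let $L'$ be obtained from $L$ by a slide over the handle at $p$. We use the notation of Section~\ref{ss.sweep}.

\emph{Step 1: reduction to an annulus.} Let $R\subset\Sigma$ be the annulus bounded by $f\cup\tilde f$ and $c_p$. Put the attaching circle at height $-3/4$. Shrink the band of the slide, pulling a finger of $L$ along it, and then expand a neighborhood of the band and the attaching circle to $R\times[-1,-1/2]$. After this isotopy:
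\begin{itemize}
\item $L$ meets $R\times[-1,-1/2]$ in a single arc $\alpha$ with both ends on the wall of $f$;
\item $L'$ is obtained by replacing $\alpha$ with an arc $\alpha'$ in the same region, which agrees with $\alpha$ near the wall.
\end{itemize}

To compute in $\cS$, we may lengthen the markings to $\cP\times(-1,1)$. Apply Lemma~\ref{l.cut} to the edge $f$, for both $L$ and $L'$. In the terms indexed by $\sigma$, the arcs $\alpha,\alpha'$ become arcs $\alpha_\sigma,\alpha'_\sigma$ over $R$, with endpoints on the markings at $p_0$ and $p_1$. The remaining components are the same for $L$ and $L'$, and none of them passes below these arcs. By the reordering relation,
$$f^m(L-L')=\sum_\sigma w_\sigma(\alpha_\sigma-\alpha'_\sigma),\qquad w_\sigma\in\cS .$$
Each $\beta=\alpha_\sigma-\alpha'_\sigma$ is again a handle slide, so $\beta\in K$. It also comes from $\cS(R,\{p,p_0,p_1\})$. Since $f$ is invertible in $\sX$, it suffices to prove $\beta\in\sX J$.

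\emph{Step 2: the annulus.} The marked surface $(R,\{p,p_0,p_1\})$ has a triangulation with inner edges $d_p,g_1,a_p$ and boundary edges $f,\tilde f,c_p$. By Theorem~\ref{t.known}(a), the image of $\beta$ in $\sX$ is a linear combination of elements $\mu\tilde f^{\,j}$, where $j\ge0$ and $\mu$ is a Laurent monomial in $f,g_1,a_p,d_p$.

By Lemma~\ref{l.sweep}, $\tilde f^{\,j}\equiv f^j$ modulo $\sX J$. By the same lemma, $\mu f^j$ is a scalar multiple of $\mu'H_p^i$, where $\mu'$ is a Laurent monomial in $f,g_1,a_p$. Since $H_p^i\equiv(-q^2)^i$, we get
$$\beta\equiv\beta'\pmod{\sX J}$$
for a Laurent polynomial $\beta'$ in $f,g_1,a_p$.

Both $\beta$ and $J$ annihilate $\emptyset\in\sX\otimes_\cS\cM$, so $\beta'\cdot\emptyset=0$. The vector $\emptyset$ is nonzero by Lemma~\ref{l.L}(a). The edges $f,g_1,a_p$ join the three pairs among the distinct vertices $p,p_0,p_1$, so their degrees are linearly independent in $\BZ^\cP$. Distinct monomials in these edges therefore send $\emptyset$ to nonzero vectors of distinct degrees. Hence $\beta'=0$.
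\end{proof}

For $s\in\cS_0$, Lemma~\ref{l.L}(c) says that $J$ annihilates $s\cdot\emptyset\in\sX/\sX J$. Since $\sX J\cap\cY=J$, we obtain
$$J\,\tr(\cS_0)\subset J,\qquad \tr(K\cap\cS_0)\subset J .$$
As $\cS_0/(K\cap\cS_0)=\Sk(F)$, the quantum trace induces an algebra homomorphism
\begin{equation}\label{e.map}
\Sk(F)\to\cY/\!\!/J=\G(\cY/J).
\end{equation}
Consequently $\Sk(F)$ acts on the off-diagonal kernel of any $\cY$-module.

\subsection{Off-diagonal kernels}

\begin{proposition}\label{p.kernel}
Let $W$ be a $\cY$-module and $A\subset\G(W)$ an $\Sk(F)$-submodule. Then $\G(\cY A)=A$.
\end{proposition}

\begin{proof}
Embed $W$ in $\sX\otimes_\cY W$, and put $W'=\sX A$. It suffices to show $\G(W')\subset A$.

By \eqref{e.grading}, $H_p$ acts on $\sX_kA$ by $-q^{2k(p)+2}$. Therefore $W'=\bigoplus_k\sX_kA$ is graded, and $\G(W')\subset W'_0$. By Proposition~\ref{p.slides}, $K$ annihilates $\G(W')$. So there is a degree-preserving $\cS$-linear map
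$$\cM\otimes_{\Sk(F)}A\to W',\qquad (s\cdot\emptyset)\otimes a\mapsto sa .$$
Its image $\cB$ generates $W'$, and $\cB_0=A$.

Let $x\in\G(W')$. The curve $z_e$ bounds a disk in $F$, so $z_e-t_0\in K$. Thus $(z_e-t_0)x=0$ for every $e\in E$. This is condition \eqref{e.spec} for $k=0$, and Proposition~\ref{p.poles} gives $x\in\cB_0=A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.1}}
The composition of \eqref{e.map} with the inclusion $\cY/J\subset\sX/\sX J$ is the localization map $\cM_0\to\sX\otimes_\cS\cM$. It is injective by Lemma~\ref{l.L}(a).

The image $A$ of \eqref{e.map} is an $\Sk(F)$-submodule of $\G(\cY/J)$ containing $1$. So $\cY A=\cY/J$, and Proposition~\ref{p.kernel} gives $A=\G(\cY/J)$. \qed

\subsection{Proof of Theorem~\ref{t.2}}
(a) Put $W_A=(\cY/J)\otimes_{\Sk(F)}A$. By Proposition~\ref{p.slides},
$$\sX\otimes_\cY W_A=\sX\otimes_\cS(\cM\otimes_{\Sk(F)}A).$$
By Lemma~\ref{l.L}(a), $A$ embeds in this module, and hence in $W_A$. Since $A$ generates $W_A$, Proposition~\ref{p.kernel} gives $\G(W_A)=A$. For another $\Sk(F)$-module $A'$, it follows that
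$$\Hom_\cY(W_{A'},W_A)=\Hom_{\Sk(F)}(A',\G(W_A))=\Hom_{\Sk(F)}(A',A).$$

(b) Let $W$ be a simple $\cY$-module with $\G(W)\ne0$. Any nonzero submodule $A\subset\G(W)$ generates $W$, so $A=\G(W)$ by Proposition~\ref{p.kernel}. Thus $\G(W)$ is simple.

Conversely, let $A$ be a simple $\Sk(F)$-module. Then $W_A$ is nonzero and cyclic, so it has a simple quotient $W$. The image of $A$ generates $W$. It is therefore nonzero, isomorphic to $A$, and equal to $\G(W)$.

Finally, let $W_1,W_2$ be simple with $\G(W_1)\cong\G(W_2)\cong A\neq0$. Let $W\subset W_1\oplus W_2$ be generated by the diagonal copy of $A$. By Proposition~\ref{p.kernel}, $\G(W)$ is this diagonal, so $W\ne W_1\oplus W_2$. Hence $W$ is simple. It maps onto both factors, so $W_1\cong W\cong W_2$. \qed

\begin{remark}
Some hypothesis on $q$ is necessary. Let $\La$ be the boundary of a tetrahedron, so that $\Sk(F)=\kk$. At $q^{1/8}=1$ the algebra $\cY$ is commutative, and
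$$\cY/\!\!/J=\cY/J\cong\kk[Y^{\pm1},(1+Y)^{-1}].$$
This is the ring of functions on configurations of four distinct points of $\mathbb P^1$. For $q$ not a root of unity, Proposition~\ref{p.poles} excludes all poles, and only the constants remain.
\end{remark}

\section{Embedding of the category of modules}\label{s.category}

Fix $p\in\cP$, and keep the notation of Section~\ref{ss.sweep}. For $n\in\BN$, let $V_{n,p}\in\cC$ have color $n$ at $p$ and color $0$ at the other vertices. Since $F$ is connected, any finite set of points can be moved into a disk around $p$. So every object of $\cC$ is isomorphic to a direct summand of a finite sum of objects $V_{n,p}$. Put $\cF_n=\Hom(V_{n,p},-)$.

\subsection{Generators}

\begin{lemma}\label{l.cyclic}
The $\sX$-module $\cL(\cF_n)$ is generated by $\id\in\cF_n(V_{n,p})$.
\end{lemma}

\begin{proof}
The module $\cA(\cF_n)$ is spanned by tangles in $M$ with endpoints on $\cN$ and with $n$ further endpoints, carrying an idempotent, in $D_p\times\{-1\}$.

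Take such a tangle. Slide its intersections with the walls of $a_p$ and $d_p$ up to positive heights, and apply Lemma~\ref{l.cut} to these two edges. Each resulting tangle has one part over the bigon bounded by $a_p$ and $d_p$, and one part outside it. Push the outer part off the 2-handles and raise it above the inner part. By the reordering relation, the tangle becomes an element of $\cS$ times the inner part.

The inner part is a morphism $V_n\to V_r\otimes V_s$ in the disk $U_{a_p}$, with $V_r$ at $p$ and $V_s$ at $p_0$. So it is a multiple of a trivalent vertex, that is, of $a_p^j\,v_i$ for some $j\ge0$ and $0\le i\le n$. Here $v_i:V_n\to V_{n-i}\otimes V_i$ moves $i$ strands from $p$ to $p_0$. It remains to show that $v_i\in\sX\cdot\id$.

Work in a disk containing the triangle $(g_0,f,g_1)$ and the disks $U_{a_p}$, $U_f$, $U_{g_1}$. The target of $f^i\cdot\id$ has colors $n,i,i$ at $p,p_0,p_1$. Let $\kappa:V_n\otimes V_i\to V_{n-i}$ be the trivalent vertex in $U_{g_1}$ that joins the $i$ strands at $p_1$ to strands at $p$.

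The composite $\kappa\circ(f^i\cdot\id)$ is this vertex with one leg bent over to $p_0$. It is a nonzero element of the one-dimensional space of morphisms $V_n\to V_{n-i}\otimes V_i$ in the disk. Hence it is a nonzero multiple of $v_i$.

On the other hand, $g_1^i\circ\kappa$ is an endomorphism of $V_n\otimes V_i$ in $U_{g_1}$. This object is multiplicity free, and $z_{g_1}$ has distinct eigenvalues on its summands. So $g_1^i\circ\kappa$ is a polynomial in $z_{g_1}$. Therefore
$$g_1^i\,v_i\in\kk[z_{g_1}]\,f^i\cdot\id,$$
and $g_1$ is invertible in $\sX$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.3}}
By Lemma~\ref{l.L}(a), $\cL$ is exact and $\cL(\cF)$ contains every $\cF(V_{n,p})$. A natural transformation is determined by its values on the objects $V_{n,p}$, so $\cL$ is faithful.

By Lemmas~\ref{l.local}(c) and~\ref{l.L}(b) and Proposition~\ref{p.poles}, for each $k\in\BN^\cP$ we have
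\begin{equation}\label{e.recover}
\cF(V_k)=\{x\in\cL(\cF)\mid H_{p'}x=-q^{2k(p')+2}x\text{ for all }p'\in\cP,\text{ and }x\text{ satisfies \eqref{e.spec}}\}.
\end{equation}
Every vector in $\G(\cL(\cF))$ satisfies these conditions for $k=0$, because $z_e-t_0\in\sX J$. Together with Lemma~\ref{l.L}(c), this gives $\G(\cL(\cF))=\cF(\emptyset)$.

To prove fullness, let $\varphi:\cL(\cF)\to\cL(\cF')$ be $\sX$-linear. By \eqref{e.recover}, it maps $\cF(V_k)$ into $\cF'(V_k)$. For $x\in\cF(V_{n,p})$, let $\xi:\cF_n\to\cF$ and $\xi':\cF_n\to\cF'$ be the natural transformations sending $\id$ to $x$ and to $\varphi(x)$. The maps $\varphi\circ\cL(\xi)$ and $\cL(\xi')$ agree on $\id$, so they are equal by Lemma~\ref{l.cyclic}. Evaluating them on a morphism $u:V_{n,p}\to V_k$ gives
\begin{equation}\label{e.natural}
\varphi(\cF(u)x)=\cF'(u)\varphi(x).
\end{equation}

Thus $\varphi$ defines a natural transformation on the full subcategory of the objects $V_{n,p}$. It extends uniquely to direct sums and summands, giving $\eta:\cF\to\cF'$. The vectors $\cF(u)x$ span $\cA(\cF)$, so \eqref{e.natural} shows that $\cL(\eta)=\varphi$. \qed

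\end{document}
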